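\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rmd}{{\mathrm d}}
\newcommand{\rme}{{\mathrm e}}
\newcommand{\rmi}{{\mathrm i}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\UN}{{\mathrm U}(N)}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\coef}[1]{\langle #1\rangle\,}
\renewcommand{\vec}[1]{{\mathbf{#1}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of Winn's formula for\\ odd derivative moments in the CUE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Winn's formula for the joint moments of the
characteristic polynomial of a random unitary matrix and its derivative, when
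both powers are odd. Cauchy's formula on the polydisc turns the moment into a
single Taylor coefficient, which is found from two Vandermonde determinants.
No Fourier transform, Selberg-type integral or theory of symmetric functions
is needed.
\end{abstract}

\section{Introduction}

Since the work of Keating and Snaith \cite{KS}, characteristic polynomials of
random unitary matrices have been the standard model for moments of the
Riemann zeta function. The matrices come from the circular unitary ensemble
(CUE), that is, the group $\UN$ with its Haar probability measure $\mu$. If
$U\in\UN$ has eigenvalues $\rme^{\rmi\theta_1},\ldots,\rme^{\rmi\theta_N}$,
the counterpart of Hardy's function is
\begin{equation}\label{eq:V}
V_U(\theta):=\exp\Big(\rmi N\frac{\theta+\pi}2-\rmi\sum_{j=1}^N
\frac{\theta_j}2\Big)\prod_{j=1}^N\big(1-\rme^{\rmi(\theta_j-\theta)}\big),
\end{equation}
and the joint moments in question are
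\begin{equation}
\tilde F_N(h,k):=\int_{\UN}|V_U(0)|^{2k-2h}|V_U'(0)|^{2h}\,\rmd\mu,\qquad
\tilde F(h,k):=\lim_{N\to\infty}\frac{\tilde F_N(h,k)}{N^{k^2+2h}}.
\end{equation}

These were introduced by Hughes \cite{Hug}. For integer $h$, Dehaye
\cite{Deh1,Deh2} expressed them as sums over partitions, and Snape \cite{Sna}
has recently extended this to higher derivatives, again with even powers. Odd
powers are harder because the absolute values cannot be dropped. They were
evaluated by Winn \cite{Win}, who deduced that
\begin{equation}\label{eq:hughes}
\tilde F(\tfrac12,1)=\frac{\rme^2-5}{4\pi},
\end{equation}
as Hughes had conjectured on the basis of a result of Conrey and Ghosh
\cite{CG}. For general real exponents, see \cite{AKW} for the existence of the
limit and \cite{BW} for a description by Painlev\'e functions.

Winn's proof goes through the Fourier transform of the distribution of
$V_U'(0)/V_U(0)$ under the weight $|V_U(0)|^{2k}$. He converts this into a
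Laguerre ensemble average, and evaluates it using a Selberg-type integral and
a reflection formula for hypergeometric functions of matrix argument. He then
recovers the moment with a regularised singular kernel, whose logarithmic
divergences must cancel. Assiotis, Bedert, Gunes and Soor \cite{ABGS}, working
in the limit $N\to\infty$, replaced the last step by Fourier inversion and
integration against the resulting density.

The most direct earlier route that we know at finite $N$, and the closest to
ours, is that of Forrester \cite{For}, which also covers the circular
$\beta$-ensembles. He shows by residues that the Fourier transform is an
exponential times a polynomial. He identifies the polynomial by analytic
continuation from the Jacobi ensemble and the Macdonald--Kadell--Kaneko
integral for Jack polynomials. Inversion and a further integration give the
moments, with the half-integer values of $h$ appearing as removable
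singularities.

In the proof given here, the distribution is never computed. On the imaginary
axis an odd power $|s|^n$ is a constant multiple of the real part of
$s^n\log s$. It is therefore enough to average \emph{holomorphic} functions of
the logarithmic derivative, and this can be done with Cauchy's formula.

\section{Main results}

We identify a partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ with its
set of boxes $(i,j)$, $1\leq j\leq\lambda_i$. Its size is $|\lambda|$ and its
transpose is $\lambda^{\rm T}$. The notation $\lambda\vdash_k p$ means that
$\lambda$ has size $p$ and at most $k$ non-zero parts. The generalised
Pochhammer symbol and the product of hook-lengths are
\[
[t]_\lambda:=\prod_{(i,j)\in\lambda}(t+j-i),\qquad
h_\lambda:=\prod_{(i,j)\in\lambda}(\lambda_i-j+\lambda^{\rm T}_j-i+1).
\]
Exchanging $i$ and $j$ shows that
\begin{equation}\label{eq:transpose}
[t]_{\lambda^{\rm T}}=(-1)^{|\lambda|}[-t]_\lambda,\qquad
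h_{\lambda^{\rm T}}=h_\lambda.
\end{equation}
Throughout, $N$ and $k$ are positive integers. For
$p\in\N_0:=\N\cup\{0\}$ put
\begin{equation}\label{eq:C}
\cC_N(p,k):=(-2)^p\sum_{\lambda\vdash_k p}
\frac{[k]_\lambda[-N]_\lambda}{[2k]_\lambda h_\lambda^2}.
\end{equation}
Then $\cC_N(0,k)=1$. Since $[-N]_\lambda=0$ when $\lambda_1>N$, we have
$\cC_N(p,k)=0$ for $p>kN$.

The result to be proved is the main theorem of \cite{Win}.

\begin{theorem}[Winn]\label{thm:main}
If $2h$ is an odd positive integer and $k\in\N$ satisfies $k>h-\frac12$, then
\begin{multline}\label{eq:main}
\tilde F_N(h,k)=\frac{2(-1)^{h+1/2}}{2^{2h}\pi}\tilde F_N(0,k)
\Bigg\{\sum_{p=1}^{2h}\sum_{\ell=1}^p\binom{2h}{p-\ell}\frac{(-1)^\ell}{\ell}
(-N)^{2h-p}p!\,\cC_N(p,k)\\
+\sum_{p=2h+1}^{kN}\frac{(2h)!\,(p-2h-1)!}{N^{p-2h}}\,\cC_N(p,k)\Bigg\}.
\end{multline}
\end{theorem}

Write $z_j=\rme^{\rmi\theta_j}$. Almost surely no $z_j$ equals $1$, and
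logarithmic differentiation of \eqref{eq:V} gives
\begin{equation}\label{eq:S}
\frac{V_U'(0)}{V_U(0)}=\frac{\rmi}2S,\qquad
S:=N+2\sum_{j=1}^N\frac{z_j}{1-z_j}=\sum_{j=1}^N\frac{1+z_j}{1-z_j}.
\end{equation}
The function $S$ is purely imaginary when all the $z_j$ are on the unit
circle, and has positive real part when they are all inside it. Call a
function $\phi$ \emph{admissible} if it is holomorphic for $\Re s>0$, and is
continuous and $\mathrm O(1+|s|^{2k})$ for $\Re s\geq0$. Theorem
\ref{thm:main} is the case $\phi(s)=s^{2h}\log(s/N)$ of the following
identity.

\begin{proposition}\label{prop:mean}
For every admissible $\phi$,
\begin{equation}\label{eq:mean}
I(\phi):=\int_{\UN}|V_U(0)|^{2k}\phi(S)\,\rmd\mu
=\tilde F_N(0,k)\sum_{p=0}^{kN}(-1)^p\phi^{(p)}(N)\,\cC_N(p,k).
\end{equation}
\end{proposition}

Special cases of \eqref{eq:mean} are known. For polynomials of degree at most
$2k$ it is Dehaye's result \cite{Deh2}, and for $\phi(s)=\rme^{-\zeta s}$,
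$\zeta>0$, it is the Fourier transform found in \cite{Win,For}. Its analogue
for $k=0$ is the mean value property behind the Cauchy law for boundary values
of Herglotz functions; compare \cite{AW}. Our contribution is to prove
\eqref{eq:mean} directly, without using these results, for a class of $\phi$
wide enough to give the odd moments at once.

The individual devices also have precedents. Dehaye \cite{Deh1} approaches the
unit circle radially in order to expand the logarithmic derivative, and
Forrester \cite{For} uses the integrality of $k$ to reduce an average to a
residue. Taking real parts of powers and logarithms of a function with values
in a half-plane is a classical technique for conjugate functions
\cite[chapter VII]{Zyg}.

In section \ref{sec:integral} we identify $I(\phi)$ with a Taylor coefficient,
and in section \ref{sec:coefficient} we compute that coefficient. Theorem
\ref{thm:main} and its limiting form are deduced in section \ref{sec:moments}.

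\section{An integral representation}\label{sec:integral}

\subsection{Notation}

For $\vec x=(x_1,\ldots,x_N)$ let
\[
\Delta(\vec x):=\prod_{i<j}(x_j-x_i)=\det\big(x_i^{j-1}\big)_{i,j=1,\ldots,N}.
\]
By column operations, $x^{j-1}$ may be replaced here by any monic polynomial
of degree $j-1$. For $\vec a\in\N_0^N$ we write $|\vec a|=a_1+\cdots+a_N$ and
$\vec x^{\vec a}=x_1^{a_1}\cdots x_N^{a_N}$. The coefficient of
$\vec x^{\vec a}$ in the Taylor series of $f$ at the origin is denoted by
$\coef{\vec x^{\vec a}}f$.

The symbol $\doteq$ means equality up to a non-zero factor \emph{depending
only on $N$ and $k$}. We need not keep track of such factors, because the
choice $\phi=1$ will determine the constant in \eqref{eq:mean}.

\subsection{The average as a Cauchy integral}

\begin{lemma}\label{lem:cauchy}
Let $\phi$ be admissible, let $M:=N+k-1$, and put
\[
G(\vec z):=\phi(S)\,\Delta(\vec z)^2\prod_{j=1}^N(1-z_j)^{2k}.
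\]
Then $I(\phi)\doteq\coef{z_1^M\cdots z_N^M}G$.
\end{lemma}

\begin{proof}
Weyl's integration formula states that the eigenangles have density
$|\Delta(\vec z)|^2/((2\pi)^NN!)$ on $[0,2\pi)^N$. Also $|V_U(0)|=|P|$, where
$P:=\prod_j(1-z_j)$. Since $|z-w|^2=-(z-w)^2/(zw)$ for $|z|=|w|=1$, we obtain
\begin{equation}\label{eq:torus}
I(\phi)\doteq\frac1{(2\pi)^N}\int_{[0,2\pi)^N}
\frac{G(\vec z)}{z_1^M\cdots z_N^M}\,\rmd\theta_1\cdots\rmd\theta_N,
\qquad z_j=\rme^{\rmi\theta_j}.
\end{equation}
On the open unit polydisc $\Re S>0$, so $G$ is holomorphic. It is also
bounded there, because
$G=\mathrm O\big(|\Delta|^2(|P|^{2k}+|PS|^{2k})\big)$ and $PS$ is a
polynomial. If we take $z_j=r\rme^{\rmi\theta_j}$ with $0<r<1$, the right-hand
side of \eqref{eq:torus} equals $\coef{z_1^M\cdots z_N^M}G$ by Cauchy's
formula. As $r\uparrow1$ the integrand tends to its value at $r=1$ whenever no
$\theta_j$ is zero, so the lemma follows by bounded convergence.
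\end{proof}

\section{Evaluation of the Taylor coefficient}\label{sec:coefficient}

\subsection{Two Vandermonde determinants}

We need one identity for each of the two factors $\Delta$ in $G$. The first is
classical: it is the calculation behind Frobenius's formula for the degrees of
the characters of the symmetric group.

\begin{lemma}\label{lem:vandermonde}
For $\vec a,\vec b\in\N_0^N$,
\begin{align}
\coef{\vec x^{\vec a}}\Delta(\vec x)\,\rme^{x_1+\cdots+x_N}
&=\Delta(\vec a)\prod_{i=1}^N\frac1{a_i!},\label{eq:first}\\
\coef{\vec x^{\vec b}}\Delta(\vec x)\prod_{i=1}^N(1-x_i)^{k+b_i}
&\doteq(-1)^{|\vec b|}\Delta(\vec b)\prod_{i=1}^N\frac{(k+b_i)!}{b_i!}.
\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
In $\Delta(\vec x)\prod_if_i(x_i)=\det\big(x_i^{j-1}f_i(x_i)\big)$, row $i$
involves only $x_i$, so coefficients can be extracted entry by entry. Let
$q_j(t):=t(t-1)\cdots(t-j+2)$, with $q_1=1$. The entries are
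\begin{align*}
\coef{x^a}x^{j-1}\rme^x&=\frac1{a!}\,q_j(a),\\
\coef{x^b}x^{j-1}(1-x)^{k+b}
&=\frac{(-1)^b(k+b)!}{b!}\,q_j(b)\,\frac{(-1)^{j-1}}{(k+j-1)!},
\end{align*}
where both sides vanish if $a<j-1$ or $b<j-1$, respectively. Take out the row
and column factors. As $q_j$ is monic of degree $j-1$, the remaining
determinants are $\Delta(\vec a)$ and $\Delta(\vec b)$.
\end{proof}

\subsection{Evaluation in terms of partitions}

We use the following standard expression for the product of hook-lengths
\cite[\S I.1, example 1]{Mac}. If $\lambda$ has at most $N$ parts and
$a_i=\lambda_i+N-i$ for $1\leq i\leq N$, then\footnote{For completeness: the
$\lambda_i$ hook-lengths in row $i$ are distinct elements of
$\{1,\ldots,a_i\}$, and so are the $N-i$ differences $a_i-a_r$, $r>i$. The two
lists are disjoint, since the hook-length of $(i,j)$ minus $(a_i-a_r)$ is
$(\lambda_r-j)+(\lambda_j^{\rm T}-r)+1$, which is positive if
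$(r,j)\in\lambda$ and negative otherwise. Their combined product is therefore
$a_i!$.}
\begin{equation}\label{eq:hook}
h_\lambda\,|\Delta(\vec a)|=a_1!\cdots a_N!.
\end{equation}

\begin{proof}[Proof of proposition \ref{prop:mean}]
Put $u_j:=z_j/(1-z_j)$. Then $S=N+2\sum_ju_j$ and
$z_j-z_i=(u_j-u_i)(1-z_i)(1-z_j)$, so that
\[
G(\vec z)=\phi(S)\Delta(\vec u)\cdot\Delta(\vec z)\prod_{i=1}^N(1-z_i)^{k+M}.
\]
Near the origin, $\phi(S)=\sum_p2^p\phi^{(p)}(N)(u_1+\cdots+u_N)^p/p!$.
Applying \eqref{eq:first} one homogeneous degree at a time gives
\[
\phi(S)\Delta(\vec u)=\sum_{\vec a}2^p\phi^{(p)}(N)
\frac{\Delta(\vec a)}{a_1!\cdots a_N!}\,\vec u^{\vec a},
\qquad p=|\vec a|-\binom N2,
\]
where $\vec a$ runs over the elements of $\N_0^N$ with distinct entries.

Since $\vec u^{\vec a}=\vec z^{\vec a}\prod_i(1-z_i)^{-a_i}$, only the
finitely many $\vec a$ with all $b_i:=M-a_i\geq0$ contribute to the
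coefficient of $z_1^M\cdots z_N^M$ in $G$. For these,
\[
\coef{z_1^M\cdots z_N^M}\vec u^{\vec a}\Delta(\vec z)\prod_{i=1}^N(1-z_i)^{k+M}
=\coef{\vec z^{\vec b}}\Delta(\vec z)\prod_{i=1}^N(1-z_i)^{k+b_i},
\]
which is evaluated in \eqref{eq:second}. Moreover
$(-1)^{|\vec b|}\Delta(\vec b)\doteq(-1)^p\Delta(\vec a)$. The resulting
summand is symmetric in the $a_i$, so we may order them, and lemma
\ref{lem:cauchy} yields
\begin{equation}\label{eq:discrete}
I(\phi)\doteq\sum_{M\geq a_1>\cdots>a_N\geq0}(-2)^p\phi^{(p)}(N)\,
\frac{\Delta(\vec a)^2}{a_1!\cdots a_N!}\prod_{i=1}^N\frac{(k+b_i)!}{b_i!}.
\end{equation}

It remains to put this in the notation of \eqref{eq:C}. Write
$a_i=\lambda_i+N-i$. Then $\lambda$ runs over the partitions with at most $N$
parts and $\lambda_1\leq k$, while $p=|\lambda|$ and $b_i=k+i-1-\lambda_i$.
Multiplying along the rows of $\lambda$, we have
\[
[N]_\lambda=\prod_{i=1}^N\frac{a_i!}{(N-i)!},\qquad
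[-t]_\lambda=(-1)^p\prod_{i=1}^N\frac{(t+i-1)!}{(t+i-1-\lambda_i)!}
\quad(t=k,\,2k).
\]
Together with \eqref{eq:hook}, these give
\[
\frac{\Delta(\vec a)^2}{a_1!\cdots a_N!}\doteq\frac{[N]_\lambda}{h_\lambda^2},
\qquad
\prod_{i=1}^N\frac{(k+b_i)!}{b_i!}\doteq\frac{[-k]_\lambda}{[-2k]_\lambda}.
\]
Insert these in \eqref{eq:discrete} and sum over $\nu=\lambda^{\rm T}$
instead, using \eqref{eq:transpose}. The restriction $\nu_1\leq N$ can be
dropped, since $[-N]_\nu=0$ when it fails. Hence
\[
I(\phi)\doteq\sum_{p=0}^{kN}2^p\phi^{(p)}(N)\sum_{\nu\vdash_kp}
\frac{[k]_\nu[-N]_\nu}{[2k]_\nu h_\nu^2}
=\sum_{p=0}^{kN}(-1)^p\phi^{(p)}(N)\,\cC_N(p,k).
\]
The omitted factor does not depend on $\phi$, and taking $\phi=1$ shows that
it is $\tilde F_N(0,k)$.
\end{proof}

\section{The joint moments}\label{sec:moments}

\subsection{Finite matrix size}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $n:=2h$. As $n$ is odd, the hypothesis $2k>n-1$ gives $n\leq2k-1$.
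Therefore
\[
\phi(s):=s^n\log(s/N),\qquad\phi(0):=0,
\]
with the principal logarithm, is admissible. For real $y\neq0$ we have
$\log(\rmi y/N)=\log(|y|/N)+\frac{\rmi\pi}2\operatorname{sign}y$, and
$(\rmi y)^n$ is purely imaginary. So, for all real $y$,
\[
\Re\phi(\rmi y)=(-1)^{(n+1)/2}\,\frac\pi2\,|y|^n.
\]
By \eqref{eq:S}, $\tilde F_N(h,k)=2^{-n}\int|V_U(0)|^{2k}|S|^n\,\rmd\mu$ with
$S$ purely imaginary. Taking real parts in \eqref{eq:mean} thus gives
\begin{equation}\label{eq:compact}
\tilde F_N(h,k)=\frac{2(-1)^{(n+1)/2}}{2^n\pi}\tilde F_N(0,k)
\sum_{p=0}^{kN}(-1)^p\phi^{(p)}(N)\,\cC_N(p,k).
\end{equation}
The term $p=0$ vanishes, since $\phi(N)=0$. For $1\leq p\leq n$, the
coefficient of $x^p$ in $\phi(N+Nx)=N^n(1+x)^n\log(1+x)$ gives, as $n$ is odd,
\[
(-1)^p\phi^{(p)}(N)=p!\,(-N)^{n-p}\sum_{\ell=1}^p\binom n{p-\ell}
\frac{(-1)^\ell}\ell.
\]
For $p>n$, differentiating $\phi^{(n+1)}(s)=n!/s$ a further $p-n-1$ times
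gives
\[
(-1)^p\phi^{(p)}(N)=\frac{n!\,(p-n-1)!}{N^{p-n}}.
\]
Since $\cC_N(p,k)=0$ for $p>kN$, substitution in \eqref{eq:compact} produces
\eqref{eq:main}, whether or not $n\leq kN$.
\end{proof}

The even moments need no separate argument. For an integer $h\leq k$, the
choice $\phi(s)=s^{2h}$ in \eqref{eq:mean} gives Dehaye's formula for
$\tilde F_N(h,k)$.

\subsection{Large matrix size and the value (\ref{eq:hughes})}

The proof of theorem \ref{thm:main} is complete. We close by recovering the
asymptotic consequences drawn in \cite{Win}. As there, we use dominated
convergence, although a crude bound suffices. For fixed $p$,
\[
\lim_{N\to\infty}\frac{\cC_N(p,k)}{N^p}=\cC(p,k):=
2^p\sum_{\lambda\vdash_kp}\frac{[k]_\lambda}{[2k]_\lambda h_\lambda^2}.
\]
The sum \eqref{eq:C} has at most $k^p$ terms. In each of them
$0<[k]_\lambda\leq[2k]_\lambda$ and $|[-N]_\lambda|\leq(kN)^p$, and
$h_\lambda\geq\prod_i\lambda_i!\geq p!/k^p$ by the multinomial theorem. Hence
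\[
\frac{p!\,|\cC_N(p,k)|}{N^p}\leq\frac{(2k^4)^p}{p!},
\]
which is summable and independent of $N$. Keating and Snaith \cite{KS} showed
that the limit $\tilde F(0,k)$ exists and equals
$\prod_{j=1}^k\Gamma(j)/\Gamma(k+j)$. We may therefore divide \eqref{eq:main}
by $N^{k^2+2h}$ and pass to the limit term by term:
\begin{multline}\label{eq:limit}
\tilde F(h,k)=\frac{2(-1)^{h+1/2}}{2^{2h}\pi}\tilde F(0,k)
\Bigg\{\sum_{p=1}^{2h}\sum_{\ell=1}^p\binom{2h}{p-\ell}
\frac{(-1)^{\ell+2h-p}}{\ell}\,p!\,\cC(p,k)\\
+\sum_{p=2h+1}^\infty(2h)!\,(p-2h-1)!\,\cC(p,k)\Bigg\}.
\end{multline}

For $k=1$ we have $\tilde F(0,1)=1$ and $\cC(p,1)=2^p/(p!(p+1)!)$. Put
$t_p:=2^{p-1}/((p-1)\,p!)$ for $p\geq2$. Then $t_2=1$ and
$(p-2)!\,\cC(p,1)=t_p-t_{p+1}-2^{p-1}/(p+1)!$, so \eqref{eq:limit} telescopes
to
\[
\pi\tilde F(\tfrac12,1)=1-\sum_{p=2}^\infty(p-2)!\,\cC(p,1)
=\sum_{p=2}^\infty\frac{2^{p-1}}{(p+1)!}=\frac{\rme^2-5}4,
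\]
which is \eqref{eq:hughes}.

\end{document}
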